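\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{citethm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\providecommand{\RR}{\mathbb{R}}
\providecommand{\CC}{\mathbb{C}}
\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\EE}{\mathbb{E}}
\providecommand{\W}{\mathcal{W}}

\begin{document}
\title[Cimpri\v c's theorem on the Weyl algebra]
{An elementary proof of Cimpri\v c's theorem on the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimpri\v c proved that if a symmetric element $c$ of the Weyl algebra
$\W(d)$ has positive definite leading form and is not negative semidefinite
in the Schr\"odinger representation, then some sum $\sum_{i=1}^k r_i^\ast c r_i$
is a sum of hermitian squares, one of which is nondegenerate and of top degree.
We give a short self-contained proof which never leaves $\W(d)$:
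it is enough to apply the map $x \mapsto \sum_j a_j x a_j^\ast$ to $c$
sufficiently many times. The proof shows that the hypothesis on the
Schr\"odinger representation is redundant, as Cimpri\v c asked.
A small variation gives the bound $k \le d$, which his method did not provide.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following
theorem of Cimpri\v c \cite[Theorem 6]{cim}, a variant of Schm\"udgen's
Strict Positivstellensatz \cite[Theorem 1.1]{sch1}.
Let $\W(d)$ be the $d$-th Weyl algebra, $N$ its number operator and
$\pi_0$ its Schr\"odinger representation. Fix a non-integer $\alpha>0$
and denote by $\mathcal{N}$ the set of finite products of the elements
$N+\alpha+n$, $n \in \ZZ$.

\begin{citethm}[Cimpri\v c]
For a symmetric element $c \in \W(d)$ of degree $2m$ with leading form
$c_{2m}$, the following conditions are equivalent:
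\begin{enumerate}
\item $\pi_0(c)$ is not negative semidefinite, and $c_{2m}(z,\bar z)>0$
for all $z \in \CC^d \setminus \{0\}$.
\item There are $r_1,\ldots,r_k,s_0,\ldots,s_l \in \W(d)$ with
\[
\sum_{i=1}^k r_i^\ast c r_i=\sum_{j=0}^l s_j^\ast s_j,
\]
where $s_0 \in \mathcal{N}$ and $\deg s_j \le \deg s_0$ for all $j$.
\end{enumerate}
\end{citethm}

The proof in \cite{cim} combines an intersection theorem and a representation
theorem for archimedean quadratic modules with Sections 3--5 of \cite{sch1}.
There one constructs an auxiliary algebra of fractions, proves that it is
archimedean and classifies its representations by means of the spectral
theorem. The proof below needs no fractions, no separation argument and no
operator theory, and its multipliers $r_i$ are monomials in the creation
operators.

The note has three parts. The first (Sections \ref{defsec} and \ref{formsec})
collects a few commutation rules and proves Reznick's theorem on positive
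definite forms \cite{rez} with one Gaussian integral. Some commutative input
of this kind is to be expected, because the top degree part of (2) represents
$c_{2m}$ as a quotient of sums of squares.

The second part (Sections \ref{lowsec} and \ref{mainsec}) contains the proof.
Let $T(x)=\sum_j a_j x a_j^\ast$. On leading forms, $T$ is multiplication by
$|z|^2$, so after finitely many steps the leading form is a sum of squares.
The element is then bounded below, modulo hermitian squares, by a polynomial
$f(N)$ with positive leading coefficient. On such polynomials $T$ shifts $N$
to $N+1$, and after finitely many further steps all coefficients are positive.

The third part (Section \ref{numsec}) is not needed for the theorem. It shows
that one can take $k=d$, and that this is optimal when $m$ is odd.

Several ingredients have precedents. The closest work is by Nahas
\cite[Lemmas 2.3 and 3.3]{nah}, who lifted Reznick's theorem to enveloping
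algebras and derived a G\aa rding type inequality for operators in unitary
representations. Our Proposition \ref{lower} is an inequality of this type
inside the algebra. Estimating mixed products of words by squares, and the
absence of cancellation among leading forms of squares, are standard; for
$\W(d)$ see \cite{nav}. The map $T$ is used once in \cite{sch1} and
\cite{cim}, to correct the parity of $m$, and the simplest instance of its
shifting effect is an example in \cite[Section 4.1]{sch2}. Iterating $T$ is
analogous to the theorems of P\'olya \cite{pol} and Quillen \cite{qui}.
What we add is the observation that these iterations alone remove all terms
of lower degree and thereby prove the theorem.

\section{Definitions and elementary identities}
\label{defsec}

The algebra $\W=\W(d)$ is the complex unital $\ast$-algebra generated by
commuting elements $a_1,\ldots,a_d$ subject to
$a_i a_j^\ast-a_j^\ast a_i=\delta_{ij}$, and $N=\sum_j a_j^\ast a_j$.
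In $\pi_0$, the generator $a_j$ acts on the Schwartz space of $\RR^d$ as
$(q_j+\partial/\partial q_j)/\sqrt2$.
Let $\Sigma$ be the cone of finite sums of elements $s^\ast s$, $s \in \W$.
We write $x \succeq y$ if $x-y \in \Sigma$. This relation is preserved by the
maps $x \mapsto r^\ast x r$, and hence by
\[
T(x)=\sum_{j=1}^d a_j x a_j^\ast .
\]

A \textit{word} is a product of letters $a_j$ and $a_j^\ast$, the empty word
being $1$. The elements of degree at most $n$ are the linear combinations of
words of length at most $n$. The associated graded algebra is
$\CC[z,\bar z]$, where $z_j$ corresponds to $a_j$. If $\deg x \le n$, let
$\sigma_n(x)$ be the corresponding form of degree $n$ on $\CC^d=\RR^{2d}$;
thus $c_{2m}=\sigma_{2m}(c)$. Every form of degree $n$ arises in this way,
and $\sigma_n(x)=0$ if and only if $\deg x<n$. Products and adjoints
correspond to products and complex conjugates. In particular,
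$\sigma_2(N)=|z|^2$ and $\sigma_{n+2}(T(x))=|z|^2\sigma_n(x)$.
If $x \ne 0$ has degree $n$, and $r_1,\ldots,r_k$ are not all zero and have
maximal degree $\rho$, then
\begin{equation}
\label{top}
\sigma_{n+2\rho}\Big(\sum_i r_i^\ast x r_i\Big)
=\sigma_n(x)\sum_i |\sigma_\rho(r_i)|^2 \ne 0,
\end{equation}
so $\sum_i r_i^\ast x r_i$ has degree exactly $n+2\rho$.

Let $f \in \RR[X]$. From $a_jN=(N+1)a_j$ we get $a_jf(N)=f(N+1)a_j$ and
$a_j^\ast f(N)=f(N-1)a_j^\ast$. Since $\sum_j a_ja_j^\ast=N+d$, it follows that
\begin{equation}
\label{shift}
T(f(N))=(N+d)f(N+1), \qquad \sum_{j=1}^d a_j^\ast f(N)a_j=Nf(N-1).
\end{equation}

We say that $F \in \RR[X]$ of degree $D \ge 0$ has \textit{positive
coefficients} if the coefficients of $1,X,\ldots,X^D$ are all strictly
positive. This property is preserved by products. If $F$ has it, then
\begin{equation}
\label{coef}
F(N) \succeq \delta (N+\alpha)^D \quad \text{for some } \delta>0.
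\end{equation}
Indeed, $F-\delta(X+\alpha)^D$ has nonnegative coefficients for small
$\delta$, and both $N^{2i}=N^iN^i$ and $N^{2i+1}=N^iNN^i$ lie in $\Sigma$.

\begin{ex}
Let $d=1$ and $c=N-1$. Then $c \notin \Sigma$, because $\pi_0(c)$ has the
eigenvalue $-1$. By \eqref{shift}, $T(c)=N^2+N \in \Sigma$; this is the
example from \cite{sch2}. One more step gives $T^2(c)=(N+1)^2(N+2)$, to which
\eqref{coef} applies.
\end{ex}

\section{Positive definite forms}
\label{formsec}

The next result is due to Reznick \cite{rez}. The method of proof, inverting
an integral operator with kernel $(\xi \cdot y)^{2t}$, also goes back to his
paper; compare \cite{ble} and \cite{mnr}. The argument is short because we
need no bound on the exponent.

\begin{prop}
\label{reznick}
Let $p$ be a real form of degree $2m$ on $\RR^{2d}$ which is positive outside
the origin. For all sufficiently large integers $\nu$, the form
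$|\xi|^{2\nu}p(\xi)$ is a sum of squares of real forms of degree $m+\nu$.
\end{prop}

\begin{proof}
Let $H$ be the space of real forms of degree $2m$ and let $y$ be a standard
Gaussian vector in $\RR^{2d}$. The odd moments of $y$ vanish, so for
$h \in H$ we have $\EE[h(\xi+y)]=\sum_{j=0}^m h_j(\xi)$, where $h_j$ is a form
of degree $2m-2j$ depending linearly on $h$, and $h_0=h$. Completing the
square in the Gaussian density gives
\[
\EE\big[h(y)e^{\xi \cdot y}\big]=e^{|\xi|^2/2}\sum_{j=0}^m h_j(\xi).
\]
Put $t=m+\nu$ and compare the terms of degree $2t$ in the Taylor series of
the two sides. We obtain
\begin{equation}
\label{gauss}
\frac{2^\nu \nu!}{(2t)!}\,\EE\big[h(y)(\xi \cdot y)^{2t}\big]
=|\xi|^{2\nu}(L_\nu h)(\xi),
\end{equation}
where
\[
L_\nu h=h+\sum_{j=1}^m \frac{\nu!}{2^j(\nu+j)!}\,|\xi|^{2j}h_j .
\]
The linear maps $L_\nu$ of the finite dimensional space $H$ tend to the
identity as $\nu \to \infty$. So they are eventually invertible, and
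$L_\nu^{-1}p \to p$ uniformly on the unit sphere. Hence $h=L_\nu^{-1}p$ is
nonnegative for large $\nu$. For this $h$, the left side of \eqref{gauss} is
an average of nonnegative multiples of the squares $((\xi \cdot y)^t)^2$.
It therefore has a positive semidefinite Gram matrix with respect to the
monomials of degree $t$, and so it is a finite sum of squares.
\end{proof}

\section{Lower bounds by polynomials in $N$}
\label{lowsec}

We now pass from the leading form to the element itself.

\begin{prop}
\label{lower}
Let $t \ge 1$ and let $x \in \W$ be symmetric with $\deg x \le 2t$. Suppose
that, for some $\epsilon>0$, the form $\sigma_{2t}(x)-\epsilon|z|^{2t}$ is a
sum of squares of real forms of degree $t$. Then $x \succeq f(N)$ for some
$f \in \RR[X]$ of degree $t$ with positive leading coefficient.
\end{prop}

\begin{proof}
By \eqref{shift} and induction on $n$, the sum of $ww^\ast$ over all $(2d)^n$
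words $w$ of length $n$ equals $P_n(N)$, where $P_n \in \RR[X]$ has degree at
most $n$. Thus $P_{|w|}(N) \succeq ww^\ast$ for every word $w$, where $|w|$
denotes the length.

Lifting the forms of degree $t$ to elements $g_j \in \W$, we get
\[
x=\epsilon N^t+\sum_j g_j^\ast g_j+b, \qquad b=b^\ast, \quad \deg b<2t.
\]
Every word of length less than $2t$ can be written as $uv^\ast$ with words
$u,v$ such that $|u| \le t$ and $|v|<t$. Since $b=(b+b^\ast)/2$, we have
$b=\sum_i(\lambda_i u_iv_i^\ast+\bar\lambda_i v_iu_i^\ast)$ with finitely many
such pairs $u_i,v_i$ and scalars $\lambda_i \in \CC$. For $\eta>0$, expanding
$\sum_i(\eta\lambda_iu_i+\eta^{-1}v_i)(\eta\lambda_iu_i+\eta^{-1}v_i)^\ast
\succeq 0$ gives
\[
b \succeq -\sum_i\big(\eta^2|\lambda_i|^2u_iu_i^\ast+\eta^{-2}v_iv_i^\ast\big)
\succeq -Q(N),
\]
where $Q=\sum_i(\eta^2|\lambda_i|^2P_{|u_i|}+\eta^{-2}P_{|v_i|})$.
The degree of $Q$ is at most $t$. As $|v_i|<t$, the coefficient of $X^t$ in
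$Q$ is a constant times $\eta^2$. So $f=\epsilon X^t-Q$ works for small $\eta$.
\end{proof}

\section{Proof of Cimpri\v c's theorem}
\label{mainsec}

We first prove an explicit form of the implication $(1) \Rightarrow (2)$.

\begin{thm}
\label{iterate}
Let $c \in \W$ be symmetric of degree $2m$, with $c_{2m}(z,\bar z)>0$ for
$z \ne 0$. For every sufficiently large integer $K$ there is $\delta>0$ such
that
\[
T^K(c) \succeq \delta(N+\alpha)^{m+K}.
\]
\end{thm}

\begin{proof}
Choose $\epsilon>0$ smaller than the minimum of $c_{2m}$ on the unit sphere.
By Proposition \ref{reznick}, $|z|^{2\nu}(c_{2m}-\epsilon|z|^{2m})$ is a sum
of squares of real forms of degree $t=m+\nu$ for some $\nu \ge 1$. Since
$\sigma_{2t}(T^\nu(c))=|z|^{2\nu}c_{2m}$, Proposition \ref{lower} gives
$T^\nu(c) \succeq f(N)$, where $f$ has degree $t$ and positive leading
coefficient. Applying $T$ another $n$ times and using \eqref{shift}, we get
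\[
T^{\nu+n}(c) \succeq (N+d)(N+d+1)\cdots(N+d+n-1)\,f(N+n).
\]
For all large $n$ the polynomial $f(X+n)=\sum_{i=0}^t f^{(i)}(n)X^i/i!$ has
positive coefficients. The right side is then a polynomial in $N$ of degree
$m+\nu+n$ with positive coefficients, and \eqref{coef} finishes the proof.
\end{proof}

\begin{proof}[Proof of Cimpri\v c's theorem]
$(1) \Rightarrow (2)\colon$
Take $K$ and $\delta$ as in Theorem \ref{iterate}, with $m+K=2e$ even. Put
$s_0=(N+\alpha)^e \in \mathcal{N}$, and let the $r_i$ be the elements
$\delta^{-1/2}w^\ast$, where $w$ runs over the $d^K$ words of length $K$ in
$a_1,\ldots,a_d$. Then
\[
\sum_i r_i^\ast cr_i=\delta^{-1}T^K(c)=s_0^\ast s_0+\sum_{j=1}^l s_j^\ast s_j
\]
for some $s_1,\ldots,s_l \in \W$. The left side has degree $2m+2K=4e$. By
\eqref{top} with $x=1$, every $s_j$ has degree at most $2e=\deg s_0$.

$(2) \Rightarrow (1)\colon$
This is the easy direction, and we argue much as in \cite{cim}. Let $s_0$ be
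a product of $e$ factors $N+\alpha+n$, so that $\deg s_0=2e$ and
$\sigma_{2e}(s_0)=|z|^{2e}$. By \eqref{top}, the right side of the identity in
(2) has degree $4e$. In particular the $r_i$ are not all zero. If $\rho$ is
their maximal degree, then \eqref{top} gives $\rho+m=2e$ and
\begin{equation}
\label{symbol}
c_{2m}\sum_i|\sigma_\rho(r_i)|^2=\sum_j|\sigma_{2e}(s_j)|^2 \ge |z|^{4e}.
\end{equation}
Hence $c_{2m}>0$ for $z \ne 0$. The function $\phi(q)=\exp(-|q|^2/2)$
satisfies $\pi_0(N)\phi=0$. Since $\alpha \notin \ZZ$, the vector
$\pi_0(s_0)\phi$ is a nonzero multiple of $\phi$, and therefore
\[
\sum_i\big\langle \pi_0(c)\pi_0(r_i)\phi,\pi_0(r_i)\phi\big\rangle
\ge \Vert \pi_0(s_0)\phi \Vert^2>0.
\]
So $\pi_0(c)$ is not negative semidefinite.
\end{proof}

\begin{rem}
The proof of $(1) \Rightarrow (2)$ used only the positivity of $c_{2m}$.
Consequently this positivity implies the other half of (1), which answers the
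question at the end of \cite{cim}.
\end{rem}

\begin{rem}
The introduction of \cite{cim} paraphrases the theorem, with the condition
$s_0 \in \mathcal{N}$ replaced by the invertibility of $\pi_0(s_0)$. The
implication $(1) \Rightarrow (2)$ in that wording follows from the one above,
since $\pi_0(N+\alpha)$ is invertible. The converse requires the precise
wording of \cite[Theorem 6]{cim}, which we have used. For
$s_0=a_1+a_1^\ast+\sqrt{-1}$ the operator $\pi_0(s_0)$ is invertible, but the
leading form $(z_1+\bar z_1)^2$ of $c=s_0^\ast s_0$ has nontrivial zeros.
\end{rem}

\section{The number of multipliers}
\label{numsec}

Cimpri\v c points out that his theorem lacks the bound $k \le d$ which holds
in \cite{sch1}. We recover it by keeping only the words $a_j^n$ in the
shifting step.

\begin{thm}
\label{number}
If $c$ satisfies {\rm(1)}, then {\rm(2)} holds with $k=d$. If $m$ is odd, then
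every identity as in {\rm(2)} has $k \ge d$.
\end{thm}

\begin{proof}
Choose $\epsilon$, $\nu$ and $t=m+\nu$ as in the proof of Theorem
\ref{iterate}, now with $\nu$ even. Proposition \ref{lower} gives
$N^{\nu/2}cN^{\nu/2} \succeq f(N)$, where $f$ has degree $t$ and positive
leading coefficient. Take $n \ge 2$ such that $t+n$ is even and $f(X+n)$ has
positive coefficients. Put $r_j=N^{\nu/2}(a_j^\ast)^n$ and $N_j=a_j^\ast a_j$.
Then
\begin{equation}
\label{dterms}
\sum_{j=1}^d r_j^\ast cr_j \succeq \sum_{j=1}^d a_j^nf(N)(a_j^\ast)^n
=f(N+n)\sum_{j=1}^d (N_j+1)\cdots(N_j+n).
\end{equation}

Let $\mathcal{P}$ be the semiring of polynomials with nonnegative coefficients
in the commuting elements $N_1,\ldots,N_d$. It is contained in $\Sigma$,
because every monomial in the $N_j$ has the form $(uv)^\ast uv$, where $u$ is
a product of distinct $a_j$ and $v$ is a monomial in the $N_j$. The elements
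$f(N+n)$, $x_j=N_j+1$, $y=(N+d)/d$ and $(N_j+1)\cdots(N_j+n)-x_j^n$ all lie in
$\mathcal{P}$. Summing the identity
\[
x_j^n-y^n-ny^{n-1}(x_j-y)=(x_j-y)^2\sum_{i=0}^{n-2}(n-1-i)\,x_j^iy^{n-2-i}
\]
over $j$ and using $\sum_j(x_j-y)=0$, we find that
$f(N+n)(\sum_j x_j^n-d\,y^n)$ is a sum of elements $(x_j-y)p_j(x_j-y)$ with
$p_j \in \mathcal{P}$. So it lies in $\Sigma$. Now \eqref{dterms} and
\eqref{coef} yield
\[
\sum_{j=1}^d r_j^\ast cr_j \succeq d^{1-n}(N+d)^nf(N+n)
\succeq \delta(N+\alpha)^{t+n}
\]
for some $\delta>0$. The left side has degree $2(t+n)$. After rescaling the
$r_j$, we obtain (2) with $s_0=(N+\alpha)^{(t+n)/2}$ as before.

Finally, let $m$ be odd and consider any identity as in (2). Then $\rho=2e-m$
in \eqref{symbol} is odd. So the forms $\sigma_\rho(r_i)$ define an odd
continuous map $S^{2d-1} \to \CC^k=\RR^{2k}$, which has no zeros by
\eqref{symbol}. By the Borsuk--Ulam theorem, every odd continuous map
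$S^{2d-1} \to \RR^{2d-1}$ has a zero. Hence $2k>2d-1$, that is, $k \ge d$.
\end{proof}

\begin{rem}
We do not reprove \cite[Theorem 1.1]{sch1}. That theorem assumes that
$\pi_0(c)$ is strictly positive and, for even $m$, produces a single
multiplier from $\mathcal{N}$. Such a multiplier certifies the positivity of
$\pi_0(c)$, so it cannot exist under condition (1) alone.
\end{rem}

\end{document}
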